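\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\M}{{\rm M}}

\begin{document}
\title[Matrix rings over Leavitt algebras]{A short proof of the isomorphism theorem for matrix rings over Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the Leavitt algebra of type $(1,n-1)$ over an arbitrary field. A theorem of Abrams, \'Anh and Pardo states that $\M_d(L_n)\cong L_n$ exactly when $\gcd(d,n-1)=1$. We give a short proof. The Euclidean algorithm produces a suitable set of monomial generators of $\M_2(L_n)$, and a single shift matrix turns this set into an explicit isomorphism from $L_n$ to $\M_d(L_n)$.
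\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and an integer $n\geq 2$. The Leavitt algebra $L_n$ is the universal $K$-algebra equipped with an isomorphism between its free modules of ranks $1$ and $n$. Leavitt \cite{L1} showed that its free modules of positive finite rank are classified by the rank modulo $n-1$, and it follows that $\M_d(L_n)\not\cong L_n$ when $d$ and $n-1$ have a common factor. Paschke and Salinas \cite{PS} found the same obstruction for the Cuntz algebra $\mathcal{O}_n$, and asked whether it is the only one. In the algebraic setting the matter was settled by Abrams, \'Anh and Pardo (\cite{AAP}, Theorem 4.14):

\begin{center}
$L_n\cong \M_d(L_n)$ if and only if $\gcd(d,n-1)=1$.
\end{center}

\noindent
Pardo \cite{Pa} later used their isomorphisms to solve the isomorphism problem for the Higman--Thompson groups.

The proof in \cite{AAP} exhibits $2n$ matrices which satisfy the relations of $L_n$, and the work lies in showing that they generate. One walk around the orbit of a rotation of $\mathbb{Z}/d\mathbb{Z}$ yields the diagonal matrix units. A second walk yields the matrix units within each of two classes of indices. A counting argument shows that a fixed list of monomials can be distributed compatibly with these classes, and a last induction joins the classes. Dicks and Mart\'{\i}nez-P\'erez (\cite{DM}, Section 3) streamlined the counting by means of a permutation of $\mathbb{Z}$. Khanh and Thanh (\cite{KT}, Section 2) recently gave a compact version in which the list is replaced by the colored leaves of a tree. Both accounts retain all four stages.

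A different proof, due to Abrams, \'Anh, Louly and Pardo (\cite{AALP}, Section 5), combines the Euclidean algorithm with isomorphism theorems for Leavitt path algebras, applied along a chain of auxiliary graphs. The Euclidean algorithm also guides Gorazd's construction \cite{G} of the isomorphisms between Higman--Thompson groups, which rests on a theory of gluing diagrams.

In this article we prove the theorem (Theorem \ref{Main}) from one substitution identity and one induction on $2\times 2$ integer matrices. The key is to put all the connecting entries $1$ into a single generator, where they form a shift. The two classes of indices then become $\{1\}$ and $\{2,\dots,d\}$, their matrix units are visible at once, and there is no rotation to analyze. What remains is to fill the first two columns. This is a problem about $\M_2(L_n)$, and B\'ezout's identity for $d$ and $n-1$ is exactly what is needed to solve it. No Leavitt path algebras are used, and the cases $d<n$ and $d\geq n$ are treated together. The only results quoted in the proof are the two theorems of Leavitt recalled in Section \ref{basics}, both of which are also used in \cite{AAP}.

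Several ingredients are borrowed. From \cite{AAP} come the appeal to simplicity, the use of two columns of monomials with a lone $1$ in each other column, and the division of the rows into two classes. We check the relations as in \cite{DM} and \cite{KT}, and the language of colors is that of \cite{KT}. Lemma \ref{substitution} is a concrete form of the shift move of \cite{AALP}, Theorem 2.3, and the identity in its proof appears in a special case in \cite{AAP}, Proposition 4.13. The use of such moves as row additions goes back to Franks \cite{F}, and their use together with the Euclidean algorithm to \cite{AALP}. Our contribution is the choice of generators in Section \ref{maintheorem}, which reduces the whole theorem to Proposition \ref{euclid}.

\section{Notation and preliminary facts}\label{basics}

Throughout we write
$$m=n-1.$$
The algebra $L_n$ is the unital $K$-algebra with generators $x_1,\dots,x_n,y_1,\dots,y_n$ and defining relations
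$$x_iy_j=\delta_{i,j}\quad(1\leq i,j\leq n),\qquad \sum_{i=1}^n y_ix_i=1.$$
It has a $K$-linear involution $*$ which interchanges $x_i$ and $y_i$. We extend $*$ to rectangular matrices by transposing and applying $*$ to each entry, and we call $X^*$ the {\it adjoint} of $X$. Matrix units are written $e_{i,j}$, and $I_k$ is the $k\times k$ identity matrix.

\begin{proposition}[Leavitt]\label{Leavitt}
$\mbox{ }$
\begin{enumerate}
\item {\rm (\cite{L1}, Theorem 8; see also \cite{B}, Section 6.)} For positive integers $a$ and $b$, there is an invertible $a\times b$ matrix over $L_n$ (equivalently, $L_n^a\cong L_n^b$) if and only if $a\equiv b \pmod m$.
\item {\rm (\cite{L2}, Theorem 2.)} The algebra $L_n$ is simple.
\end{enumerate}
\end{proposition}

\begin{definition}
A {\it code} is a finite subset $C$ of $L_n$ such that
$$uv^*=\delta_{u,v}\quad(u,v\in C),\qquad \sum_{u\in C}u^*u=1.$$
For instance, $\{1\}$ and $\{x_1,\dots,x_n\}$ are codes.
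\end{definition}

\section{Generators of $\M_2(L_n)$}\label{twobytwo}

In this section we construct the two codes which will fill the first two columns of our matrices.

\begin{definition}\label{full}
Let $C_1$ and $C_2$ be codes, each with its own coloring $c_j\colon C_j\to\{1,2\}$. We call $(C_1,C_2)$ a {\it generating pair} if the matrices
$$w\,e_{c_j(w),\,j}\qquad (j=1,2;\ w\in C_j)$$
and their adjoints generate $\M_2(L_n)$ as a $K$-algebra. Thus the code determines the column, and the color determines the row. We say that the pair has {\it type}
$$\begin{pmatrix}p_1&q_1\\ p_2&q_2\end{pmatrix}$$
if $|C_j|=1+mp_j$ for $j=1,2$, and the number of elements of color $1$ is $1+q_1$ in $C_1$ and $q_2$ in $C_2$.
\end{definition}

\begin{lemma}\label{substitution}
Let $(C_1,C_2)$ be a generating pair, let $\{i,j\}=\{1,2\}$, and suppose that $u\in C_i$ has color $j$. In $C_i$, replace $u$ by the products $vu$ $(v\in C_j)$, and give $vu$ the color $c_j(v)$. The result is a generating pair, whose type is obtained from the old type by adding row $j$ to row $i$.
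\end{lemma}

\begin{proof}
For $v,v'\in C_j$ and $w\in C_i\setminus\{u\}$ we have
$$(vu)(v'u)^*=\delta_{v,v'},\qquad (vu)w^*=0=w(vu)^*,\qquad \sum_{v\in C_j}(vu)^*(vu)=u^*u.$$
So the elements $vu$ and $w$ are all distinct and form a code. The only generator we have discarded is $ue_{j,i}$, and it is recovered as
$$ue_{j,i}=\sum_{v\in C_j}\bigl(v\,e_{c_j(v),\,j}\bigr)^*\bigl(vu\,e_{c_j(v),\,i}\bigr).$$
Finally, $|C_i|$ grows by $|C_j|-1=mp_j$. The number of elements of color $1$ in $C_i$ grows by $(1+q_1)-1=q_1$ if $j=1$, and by $q_2$ if $j=2$.
\end{proof}

\begin{proposition}\label{euclid}
Let $T=\left(\begin{smallmatrix}p_1&q_1\\ p_2&q_2\end{smallmatrix}\right)$ be a matrix of nonnegative integers with $\det T=1$ and $q_1<m$. Then there is a generating pair of type $T$.
\end{proposition}

\begin{proof}
We induct on the sum of the entries of $T$. If $T=I_2$, take $C_1=\{x_1,\dots,x_n\}$, in which only $x_1$ has color $1$, and $C_2=\{1\}$, in which $1$ has color $1$. The generator $e_{1,2}$ and its adjoint give all four matrix units, and the other generators supply the $x_k$ and $y_k$. So this is a generating pair of type $I_2$.

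If $T\neq I_2$, then one row of $T$ is entrywise at least as large as the other. Otherwise $\det T>0$ would force $p_1>p_2$ and $q_2>q_1$, so that
$$1=\det T\geq (p_2+1)(q_1+1)-p_2q_1=1+p_2+q_1,$$
giving $p_2=q_1=0$ and $T=I_2$. Subtract the smaller row from the larger. The resulting matrix $\left(\begin{smallmatrix}p'_1&q'_1\\ p'_2&q'_2\end{smallmatrix}\right)$ satisfies the same hypotheses, so by induction it is the type of a generating pair $(C_1,C_2)$. Its determinant is $1$, so $p'_1,q'_2\geq 1$. Hence $C_1$ has $mp'_1-q'_1>0$ elements of color $2$, and $C_2$ has $q'_2>0$ elements of color $1$. Lemma \ref{substitution} therefore allows us to add either row to the other, and so to return to $T$.
\end{proof}

\section{The main theorem}\label{maintheorem}

We now distribute the elements of a generating pair among $n$ matrices of size $d\times d$.

\begin{theorem}[Abrams, \'Anh, Pardo]\label{Main}
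For every field $K$ and all integers $n\geq 2$ and $d\geq 1$, the $K$-algebras $L_n$ and $\M_d(L_n)$ are isomorphic if and only if $\gcd(d,n-1)=1$.
\end{theorem}

\begin{proof}
Suppose that $L_n\cong\M_d(L_n)$, even just as rings, and put $k=1+m/\gcd(d,m)$. Since $kd\equiv d\pmod m$, Proposition \ref{Leavitt}(1) gives an invertible $kd\times d$ matrix over $L_n$, that is, an invertible $k\times 1$ matrix over $\M_d(L_n)$. So there is also an invertible $k\times 1$ matrix over $L_n$. Thus $k\equiv 1\pmod m$, which means that $\gcd(d,m)=1$.

Conversely, suppose that $\gcd(d,m)=1$. We may assume $d\geq 2$.

\smallskip

{\it The matrices.} Choose integers $p,q$ with $qd=1+mp$ and $1\leq q\leq m$. Then $0<p<d$, and
$$\begin{pmatrix}d-p&m-q\\ p&q\end{pmatrix}$$
has determinant $qd-mp=1$. By Proposition \ref{euclid} it is the type of a generating pair $(C_1,C_2)$. This says that
\begin{itemize}
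\item $C_2$ has $qd$ elements, of which $q$ have color $1$;
\item $C_1$ has $(m-q)d+2$ elements, of which $(m-q)+1$ have color $1$.
\end{itemize}
By a {\it block} we mean a column of length $d$ whose top entry has color $1$ and whose other entries have color $2$. Divide $C_2$ into $q$ blocks. Divide $C_1$ into $m-q$ blocks and two leftover elements, $u$ of color $1$ and $v$ of color $2$.

Let $X_1,\dots,X_q\in\M_d(L_n)$ have the blocks of $C_2$ as their second columns, and let $X_{q+1},\dots,X_m$ have the blocks of $C_1$ as their first columns, all other entries being zero. The last matrix is
$$X_n=ue_{1,1}+\sum_{i=2}^{d-1}e_{i,i+1}+ve_{d,1}
=\begin{pmatrix}u&0&0\\ 0&0&I_{d-2}\\ v&0&0\end{pmatrix},$$
where the sum is empty if $d=2$.

\smallskip

{\it The relations.} Stack $X_1,\dots,X_n$ to form an $nd\times d$ matrix $X$. Each row of $X$ has exactly one nonzero entry. The nonzero entries of each column run once through a code: $C_1$ in the first column, $C_2$ in the second, and $\{1\}$ in each of the others. Hence $XX^*=I_{nd}$ and $X^*X=I_d$, that is,
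$$X_iX_j^*=\delta_{i,j}I_d,\qquad \sum_{i=1}^nX_i^*X_i=I_d.$$
So $x_i\mapsto X_i$, $y_i\mapsto X_i^*$ defines a unital $K$-algebra homomorphism $L_n\to\M_d(L_n)$, which is injective by Proposition \ref{Leavitt}(2). Its image $A$ is closed under $*$.

\smallskip

{\it Surjectivity.} We have
$$e_{2,2}=\sum_{k=1}^qX_k^*X_k,\qquad e_{2,i+1}=e_{2,i}X_n\quad(2\leq i<d),\qquad e_{1,1}=I_d-\sum_{i=2}^d e_{2,i}^*e_{2,i}.$$
So $A$ contains $e_{1,1}$ and $e_{2,2},\dots,e_{2,d}$. An element $w\in C_j$ of color $c$ is the $(i,j)$ entry of some $X_k$, where $i=1$ if $c=1$, and $i\geq 2$ if $c=2$. In either case
$$we_{c,j}=e_{c,i}X_ke_{j,j}\in A.$$
Since $(C_1,C_2)$ is a generating pair, $A$ contains the whole upper left corner $\M_2(L_n)$. In particular it contains $e_{2,1}$ and $L_ne_{2,2}$. Therefore $ze_{i,j}=e_{2,i}^*(ze_{2,2})e_{2,j}\in A$ for all $z\in L_n$ and $1\leq i,j\leq d$, and $A=\M_d(L_n)$.
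\end{proof}

\section{An example, and the application to C$^*$-algebras}\label{applications}

The proof is an algorithm. Like the isomorphisms of \cite{AAP}, the ones it produces respect $*$ and are given by formulas independent of $K$, and every nonzero entry of every $X_i$ is a (possibly empty) word in $x_1,\dots,x_n$.

\begin{example}
Take $n=5$ and $d=3$, the motivating case in \cite{AAP}. Here $3\cdot 3=1+4\cdot 2$, so $q=3$ and $p=2$. The required type is reached by three row additions:
$$\begin{pmatrix}1&0\\0&1\end{pmatrix}\to\begin{pmatrix}1&1\\0&1\end{pmatrix}\to
\begin{pmatrix}1&1\\1&2\end{pmatrix}\to\begin{pmatrix}1&1\\2&3\end{pmatrix}.$$
We list the elements of color $1$ before a semicolon, and those of color $2$ after it. Start from $C_1=(x_1;\,x_2,x_3,x_4,x_5)$ and $C_2=(1;\ )$. Applying Lemma \ref{substitution} at $x_2\in C_1$, then at $1\in C_2$, and then at $x_1\in C_2$ gives
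$$C_1=(x_1,x_2;\ x_3,x_4,x_5),\qquad
C_2=(x_1^2,x_2x_1,x_2;\ x_3x_1,x_4x_1,x_5x_1,x_3,x_4,x_5).$$
So an isomorphism $L_5\to\M_3(L_5)$ is given by
$$X_1=\begin{pmatrix}0&x_1^2&0\\0&x_3x_1&0\\0&x_3&0\end{pmatrix}\qquad
X_2=\begin{pmatrix}0&x_2x_1&0\\0&x_4x_1&0\\0&x_4&0\end{pmatrix}\qquad
X_3=\begin{pmatrix}0&x_2&0\\0&x_5x_1&0\\0&x_5&0\end{pmatrix}$$
$$X_4=\begin{pmatrix}x_1&0&0\\x_3&0&0\\x_4&0&0\end{pmatrix}\qquad
X_5=\begin{pmatrix}x_2&0&0\\0&0&1\\x_5&0&0\end{pmatrix}.$$
\end{example}

Our matrices also give the explicit answer to the question of Paschke and Salinas, by the argument of \cite{AAP}, Theorem 5.1.

\begin{corollary}
If $\gcd(d,n-1)=1$, then $\mathcal{O}_n\cong\M_d(\mathcal{O}_n)$.
\end{corollary}

\begin{proof}
Assume $d\geq 2$, take $K=\mathbb{C}$, and let $s_1,\dots,s_n$ be the generating isometries of $\mathcal{O}_n$. The homomorphism $L_n\to\mathcal{O}_n$ with $x_i\mapsto s_i^*$ and $y_i\mapsto s_i$ has dense image. Applied entrywise, it sends $X_1^*,\dots,X_n^*$ to isometries $S_1,\dots,S_n$ with $\sum_i S_iS_i^*=I_d$, and it sends $X_i$ to $S_i^*$. By the proof of Theorem \ref{Main}, the $S_i$ generate a dense $*$-subalgebra of $\M_d(\mathcal{O}_n)$. By \cite{Cu}, Theorem 1.12, a nonzero C$^*$-algebra generated by $n$ isometries $S_i$ whose range projections sum to the identity is isomorphic to $\mathcal{O}_n$ via $s_i\mapsto S_i$.
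\end{proof}

\end{document}
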